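\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\title[Pattern counts in 321-avoiding permutations]
{A short proof of Janson's limit theorem for patterns in random
321-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\Av{\mathfrak S_n(\mathbf{321})}
\newcommand\rp{\boldsymbol\pi_n}
\newcommand\ex{\mathbf e}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{abstract}
Janson proved that the number of occurrences of a fixed pattern in a uniformly
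random $\mathbf{321}$-avoiding permutation converges, after scaling, to an
integral functional of a Brownian excursion. We give a short proof of the full
theorem, including joint convergence and convergence of all moments. We write
the scaled count exactly as the volume of a set, and find its limit by
dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $[n]:=\{1,\dots,n\}$, and let $\sigma$ and $\pi$ be permutations of
$[m]$ and $[n]$. Indices $k_1<\dots<k_m$ form an \emph{occurrence} of $\sigma$
in $\pi$ when $\pi(k_1),\dots,\pi(k_m)$ are in the same relative order as
$\sigma(1),\dots,\sigma(m)$. The number of occurrences is denoted by
$n_\sigma(\pi)$, and occurrences of $\mathbf{21}$ are called
\emph{inversions}. Let $\Av$ consist of the permutations of $[n]$ with no
occurrence of $\mathbf{321}$. These are counted by the Catalan numbers, see
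e.g.\ \cite{SS}:
\begin{equation}\label{catalan}
 |\Av|=C_n:=\frac1{n+1}\binom{2n}{n}=\Theta\bigl(4^nn^{-3/2}\bigr).
\end{equation}
Throughout, $\rp$ is a uniformly random element of $\Av$.

Cheng, Eu and Fu \cite{CEF} related the number of inversions in $\rp$ to areas
under lattice paths, and Homberger \cite{Homberger} found the means
$\E n_\sigma(\rp)$ for patterns of length at most three. Janson, who had earlier
treated $\mathbf{132}$-avoiding permutations \cite{J132}, determined the limit
law for every pattern \cite[Theorem 1.2]{J321}. (Similar limits were later
found for cliques in random unit interval graphs \cite{BBFGP}.) Our purpose is
to give a simpler proof of his theorem. Blocks are defined in
Subsection~\ref{SS:blocks}, and the constant $w_\sigma>0$ in Section~\ref{S:w}.

\begin{theorem}[Janson]\label{T1}
Let $\ex$ be a normalized Brownian excursion. For a $\mathbf{321}$-avoiding
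permutation $\sigma$ of length $m$ whose blocks have lengths
$m_1,\dots,m_\ell$, put
\begin{equation}\label{W}
 W_\sigma:=w_\sigma\int_{0<t_1<\dots<t_\ell<1}\
 \prod_{p=1}^\ell \ex(t_p)^{m_p-1}\dd t_1\dotsm\dd t_\ell .
\end{equation}
Then $W_\sigma$ is a.s.\ positive, it has finite moments of all orders, and
\begin{equation}\label{main}
 n^{-(m+\ell)/2}\,n_\sigma(\rp)\dto W_\sigma \qquad\text{as } n\to\infty.
\end{equation}
This holds jointly for all $\sigma$, with the same $\ex$, and with convergence
of all moments and mixed moments. In particular,
\begin{equation}
 \frac{\E n_\sigma(\rp)}{n^{(m+\ell)/2}}\to\E W_\sigma,
 \qquad
 \frac{\Var n_\sigma(\rp)}{n^{m+\ell}}\to\Var W_\sigma .
\end{equation}
\end{theorem}

The proof in \cite{J321}, the only earlier one that we know of, rests on the
analysis of the Billey--Jockusch--Stanley bijection by Hoffman, Rizzolo and
Slivken \cite{HRS1}, through their `Petrov conditions' and several lemmas
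derived from these. It treats one block by a chain of approximations: the
occurrences are compared with lattice points in polytopes, the polytopes are
cut into small boxes, exceedances are counted in each box, and a Riemann sum is
evaluated. A further argument joins the blocks.

We replace both parts. First, we use a different Dyck path, for which the
displacement $\pi(k)-k$ is given by an exact identity (Lemma~\ref{L:id}); after
this, one application of Hoeffding's inequality gives all the regularity
needed. Second, we locate the entries of an occurrence by their ranks in the two
increasing subsequences of $\pi$, rather than by their positions. The scaled
count is then exactly a volume (Lemma~\ref{L:vol}), and it suffices to find the
pointwise limit of an indicator function. No error terms have to be summed, and
all blocks are treated at once. Besides \eqref{catalan} and textbook
probability, we quote only two standard facts on random Dyck paths,
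\eqref{kaigh} and \eqref{height}; both are used in \cite{J321} too.

\begin{remark}
Encoding $\pi$ by the positions and values of its left-to-right maxima is
classical; see \cite{CEF} and \cite[Lemma 2.1]{CEKS}. Hoffman, Rizzolo and
Slivken \cite{HRS2} use such pairs of words, with moderate deviation bounds, to
compare permutations without long decreasing subsequences to random walks in a
cone. Lemmas~\ref{L:id} and~\ref{L:reg} are an elementary version of that idea
for two subsequences, and \eqref{disp} is the analogue of
\cite[Lemma 2.7]{HRS1}. From \cite{J321} we keep the definition of $w_\sigma$,
the use of Skorohod coupling and uniform integrability, and the observations
that an occurrence of a block has forced signs and a short span. These
observations are proved again below.
\end{remark}

\section{Preliminaries}

\subsection{Blocks}\label{SS:blocks}
Cut a permutation $\sigma$ of $[m]$ after each $c<m$ with $\sigma([c])=[c]$.
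The pieces, relabelled as permutations $\sigma^1,\dots,\sigma^\ell$, are the
\emph{blocks} of $\sigma$; if there is no cut, $\sigma$ is itself a block. In a
block of length $m>1$,
\begin{equation}\label{cross}
 \text{for each $1\le c<m$ there is an inversion $(i,j)$ with $i\le c<j$.}
\end{equation}
Moreover, every index $i$ of such a block belongs to an inversion, since
otherwise $\sigma$ would preserve both $[i-1]$ and $[i]$.

\subsection{$\mathbf{321}$-avoiding permutations}
Let $\pi\in\Av$. Give the index $k$ the \emph{sign} $\eps_k=\eps_k(\pi):=+1$ if
$\pi(k)$ exceeds all earlier entries, and $\eps_k:=-1$ otherwise. Then
\begin{equation}\label{inv}
 \text{every inversion $(i,j)$ has $(\eps_i,\eps_j)=(+1,-1)$,}
\end{equation}
because $\eps_j=-1$ by definition, and $\eps_i=-1$ would create a
$\mathbf{321}$. In particular, $\pi$ is increasing on the indices of either
sign. Furthermore,
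\begin{equation}\label{exc}
 \eps_k=+1\iff\pi(k)\ge k .
\end{equation}
Indeed, if $\eps_k=+1$, the $k-1$ earlier entries are smaller than $\pi(k)$. If
$\eps_k=-1$, some earlier entry and, by \eqref{inv}, all $n-k$ later entries
are larger.

\subsection{Two walks and a Dyck path}
Let the value $\pi(k)$ inherit the sign of $k$, that is, put
$\eta_{\pi(k)}:=\eps_k$. Define
\begin{equation}
 X_k:=\eps_1+\dots+\eps_k,\qquad Y_k:=\eta_1+\dots+\eta_k,\qquad 0\le k\le n.
\end{equation}
Let $\gamma=\gamma_\pi$ be the walk from $0$ with the $2n$ steps
$\eps_1,-\eta_1,\dots,\eps_n,-\eta_n$, so that
\begin{equation}\label{gamma}
 \gamma(2k)=X_k-Y_k.
\end{equation}
Recall that a \emph{Dyck path} is a nonnegative walk from $0$ to $0$ with steps
$\pm1$, and that there are $C_n$ of length $2n$.

\begin{lemma}\label{L:id}
The map $\pi\mapsto\gamma_\pi$ is a bijection from $\Av$ to the Dyck paths of
length $2n$. Moreover,
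\begin{equation}\label{id}
 |\pi(k)-k|=X_k-Y_{\pi(k)},\qquad k\in[n].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gamma}, $\gamma(2k)/2$ is the number of indices $i$ of sign $+1$ with
$i\le k$, minus the number of those with $\pi(i)\le k$. By \eqref{exc}, this
equals $|\{i:i\le k<\pi(i)\}|$. Hence $\gamma(2k)\ge0$ and $\gamma(2n)=0$. If
$\gamma(2k)=0$ with $k<n$, then $\pi([k])=[k]$, so the next step is
$\eps_{k+1}=+1$. Thus $\gamma$ is a Dyck path.

For each sign, $\pi$ maps the $r$-th index of that sign to the $r$-th value of
that sign. Hence $\gamma$ determines $\pi$, and the map is a bijection by
\eqref{catalan}. Moreover, if $k$ is the $r$-th index of its sign, then
$X_k=\eps_k(2r-k)$ and $Y_{\pi(k)}=\eps_k(2r-\pi(k))$. Subtracting and using
\eqref{exc} gives \eqref{id}.
\end{proof}

\subsection{Brownian excursion}
By Lemma~\ref{L:id}, $\gamma_n:=\gamma_{\rp}$ is a uniformly random Dyck path
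of length $2n$; we extend it to $[0,2n]$ by linear interpolation. Kaigh's
invariance principle \cite{Kaigh} states that
\begin{equation}\label{kaigh}
 \bigl(\gamma_n(2nt)/\sqrt{2n}\bigr)_{t\in[0,1]}\dto\ex
 \qquad\text{in } C[0,1],
\end{equation}
where the normalized Brownian excursion $\ex$ is a.s.\ continuous on $[0,1]$
and positive on $(0,1)$. Furthermore, there are constants $C,c>0$ such that
\begin{equation}\label{height}
 \P\bigl(\max\gamma_n\ge x\sqrt n\bigr)\le Ce^{-cx^2},\qquad n\ge1,\ x\ge0.
\end{equation}
This is \cite[Theorem 1.2]{ADJ} for a uniformly random plane tree with $n$
edges, whose height is distributed as $\max\gamma_n$.

\subsection{Some notation}
We write $\operatorname{vol}$ for Lebesgue measure in any dimension, and
$D(\pi):=\max_k|\pi(k)-k|$ for the largest displacement.

\section{The constant $w_\sigma$}\label{S:w}

Let $\sigma$ be a $\mathbf{321}$-avoiding block of length $m>1$. Following
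\cite{J321}, put $x_1:=0$ and let $\Pi_\sigma$ consist of the points
$(x_2,\dots,x_m)$ such that $x_1\le x_2\le\dots\le x_m$ and, for all $i<j$ with
$(\eps_i(\sigma),\eps_j(\sigma))=(+1,-1)$,
\begin{equation}\label{poly}
 x_j-x_i\le1\ \text{ if }\sigma(i)>\sigma(j),\qquad
 x_j-x_i\ge1\ \text{ if }\sigma(i)<\sigma(j).
\end{equation}
(In \cite{J321}, the condition $\sigma(i)>i$ is used in place of $\eps_i=+1$.
The two agree by \eqref{exc}: in such a block an index of sign $+1$ starts an
inversion, so it is not a fixed point.) Let
$v_\sigma:=\operatorname{vol}(\Pi_\sigma)$. For a general
$\mathbf{321}$-avoiding $\sigma$ with blocks $\sigma^p$ of lengths $m_p$, define
\begin{equation}\label{w}
 a_\sigma:=\prod_{p:\,m_p>1}2^{(m_p-3)/2},\qquad
 w_\sigma:=a_\sigma\prod_{p:\,m_p>1}v_{\sigma^p}.
\end{equation}

The next lemma is needed only to see that $W_\sigma$ is positive and finite. It
is noted in \cite{J321}, and the positivity is a form of the known fact that
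$\mathbf{321}$-avoiding permutations can be drawn on two parallel lines
\cite{Waton}. We include a proof for completeness.

\begin{lemma}\label{L:pos}
If $\sigma$ is a $\mathbf{321}$-avoiding block of length $m>1$, then
$0<v_\sigma<\infty$.
\end{lemma}

\begin{proof}
By \eqref{cross}, \eqref{inv} and \eqref{poly}, all gaps $x_{c+1}-x_c$ are at
most $1$ on $\Pi_\sigma$, so $v_\sigma<\infty$.

For $2\le j\le m$, let $f(j)$ be the least $i$ with
$\sigma(i)>\min_{k\ge j}\sigma(k)$. Then $f(j)<j$ by \eqref{cross}, and $f$ is
nondecreasing. With $x_0:=-\infty$, choose $x_2,\dots,x_m$ in turn so that
\[
 \max\bigl(x_{j-1},\,x_{f(j)-1}+1\bigr)<x_j<x_{f(j)}+1 .
\]
For $j=2$ this says $0<x_2<1$, and for $j>2$ it is possible because
$x_{j-1}<x_{f(j-1)}+1\le x_{f(j)}+1$. If $i<j$ have signs $(+1,-1)$, then
$\sigma(i)=\max_{k\le i}\sigma(k)$ and $\sigma(j)=\min_{k\ge j}\sigma(k)$, so
$\sigma(i)>\sigma(j)$ exactly when $i\ge f(j)$. Our point therefore satisfies
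all the defining inequalities strictly, and $v_\sigma>0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:pf}

Call $\pi\in\Av$ \emph{regular} if
\begin{equation}\label{reg}
 \max\bigl(|X_j-X_i|,\,|Y_j-Y_i|\bigr)\le n^{0.1}|j-i|^{1/2},
 \qquad 0\le i,j\le n.
\end{equation}

\begin{lemma}\label{L:reg}
The probability that $\rp$ is not regular is $O(n^{-r})$ for every $r$. If
$\pi$ is regular, then
\begin{equation}\label{disp}
 \bigl|\,|\pi(k)-k|-\gamma_\pi(2k)\bigr|\le2n^{0.4},\qquad k\in[n].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:id}, the signs $\eps_k,\eta_k$ of $\rp$ are distributed as $2n$
independent fair signs conditioned on an event of probability $C_n4^{-n}$.
Before the conditioning, any given increment of $X$ or $Y$ violates \eqref{reg}
with probability at most $2\exp(-n^{0.2}/2)$, by Hoeffding's inequality. By
\eqref{catalan} and a union bound, $\rp$ fails to be regular with probability
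$O\bigl(n^{7/2}\exp(-n^{0.2}/2)\bigr)$.

If $\pi$ is regular, \eqref{id} first gives $|\pi(k)-k|\le2n^{0.6}$. By
\eqref{id} and \eqref{gamma}, the left side of \eqref{disp} equals
$|Y_k-Y_{\pi(k)}|$, which is then at most $n^{0.1}(2n^{0.6})^{1/2}\le2n^{0.4}$.
\end{proof}

We next express the count as a volume. Fix $\sigma$, with blocks
$\sigma^1,\dots,\sigma^\ell$, and let $s_{p,j}:=\eps_j(\sigma^p)$; note that
$s_{p,1}=+1$. We label the entries of an $m$-tuple of indices as $k_{p,j}$,
where $p\in[\ell]$ and $j\in[m_p]$, in lexicographic order. We label the
coordinates of a point $u\in(0,\infty)^m$ as
\[
 t_p\quad(p\in[\ell])\qquad\text{and}\qquad
 x_{p,j}\quad(p\in[\ell],\ 2\le j\le m_p),
\]
and put $x_{p,1}:=0$. Given $\pi\in\Av$, the point $u$ \emph{selects} indices
of $\pi$ as follows. If $m_p=1$, then $k_{p,1}:=\lceil nt_p\rceil$. If $m_p>1$,
then
\begin{align*}
 k_{p,1}&:=\text{the $\lceil nt_p/2\rceil$-th index of sign $+1$},\\
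 k_{p,j}&:=\text{the $\lceil\sqrt{2n}\,x_{p,j}\rceil$-th index of sign
   $s_{p,j}$ after $k_{p,1}$},\qquad 2\le j\le m_p.
\end{align*}
Let $S(\pi)$ be the set of $u$ for which all these indices exist in $[n]$ and
form an occurrence of $\sigma$.

\begin{lemma}\label{L:vol}
For every $\pi\in\Av$,
\begin{equation}\label{vol}
 n^{-(m+\ell)/2}\,n_\sigma(\pi)=a_\sigma\operatorname{vol}\bigl(S(\pi)\bigr).
\end{equation}
Moreover, every point of $S(\pi)$ satisfies
\begin{equation}\label{box}
 t_p\le2\quad\text{and}\quad x_{p,j}\le2mD(\pi)/\sqrt n
 \qquad\text{for all } p,j.
\end{equation}
\end{lemma}

\begin{proof}
Let $(k_{p,j})$ be an occurrence of $\sigma$. If $m_p>1$, each $j\in[m_p]$
belongs to an inversion of $\sigma^p$, so \eqref{inv}, applied to $\sigma^p$
and to $\pi$, shows that $k_{p,j}$ has sign $s_{p,j}$. Hence the occurrence is
selected by some $u$. The points that select it form a box, to which block $p$
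contributes one side of length $1/n$ if $m_p=1$, and otherwise one side of
length $2/n$ and $m_p-1$ sides of length $(2n)^{-1/2}$. This box has volume
$a_\sigma^{-1}n^{-(m+\ell)/2}$, and \eqref{vol} follows.

An inversion $(b,b')$ of $\pi$ has $b'-b<(b'-\pi(b'))+(\pi(b)-b)\le2D(\pi)$. By
\eqref{cross}, every gap $k_{p,c+1}-k_{p,c}$ in an occurrence is therefore at
most $2D(\pi)$. Thus $\sqrt{2n}\,x_{p,j}\le k_{p,j}-k_{p,1}\le2mD(\pi)$ on
$S(\pi)$. Finally, $t_p\le2$ because $k_{p,1}$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Skorohod's theorem \cite[Theorem 4.30]{Kallenberg}, we may realize the paths
$\gamma_n$, and with them the permutations $\rp$, on one probability space so
that \eqref{kaigh} holds a.s. By Lemma~\ref{L:reg} and the Borel--Cantelli
lemma, a.s.\ $\rp$ is regular for all large $n$. Fix an outcome with these two
properties and with $\ex>0$ on $(0,1)$. We show that \eqref{main} holds for this
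outcome and every $\sigma$, which proves the joint convergence.

We use two consequences of regularity. First, by \eqref{exc}, \eqref{disp} and
\eqref{kaigh},
\begin{equation}\label{A}
 \rp(k)=k+\eps_k\sqrt{2n}\,\bigl(\ex(k/n)+o(1)\bigr),
 \qquad\text{uniformly in } k\in[n].
\end{equation}
Second, let $k=k(n)\ge0$ and $r=r(n)$ be integers with $r/n^{0.2}\to\infty$ and
$\limsup(k+2r)/n<1$. Then, for either sign and all large $n$,
\begin{equation}\label{B}
 \text{the $r$-th index of that sign after $k$ exists and is $k+(2+o(1))r$.}
\end{equation}
Indeed, for each small fixed $\delta>0$, \eqref{reg} shows that the
$\lfloor(2\pm\delta)r\rfloor$ indices following $k$ include
$(1\pm\delta/2+o(1))r$ of each sign.

Let $S$ be the set of $u\in(0,\infty)^m$ such that $t_1<\dots<t_\ell<1$ and
\begin{equation}\label{S}
 (x_{p,2},\dots,x_{p,m_p})\in\ex(t_p)\,\Pi_{\sigma^p}
 \qquad\text{whenever } m_p>1.
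\end{equation}
We claim that
\begin{equation}\label{claim}
 \mathbf 1_{S(\rp)}(u)\to\mathbf 1_S(u)\qquad\text{for almost every } u.
\end{equation}

If some $t_p>1$, then $u\notin S$, and $k_{p,1}$ does not exist for large $n$,
since only $n/2+o(n)$ indices have sign $+1$. Discarding a null set, we may thus
fix $u$ such that the $t_p$ are distinct and less than $1$, and
$x_{p,j}-x_{p,i}\notin\{0,\ex(t_p)\}$ for all $p$ and $i\ne j$. By \eqref{B},
the selected indices exist for large $n$. By \eqref{B}, \eqref{A} and the
continuity of $\ex$,
\begin{equation}\label{macro}
 k_{p,j}/n\to t_p,\qquad \rp(k_{p,j})/n\to t_p,
\end{equation}
and, if $m_p>1$,
\begin{equation}\label{micro}
 \frac{k_{p,j}-k_{p,1}}{\sqrt{2n}}\to2x_{p,j},\qquad
 \frac{\rp(k_{p,j})-k_{p,1}}{\sqrt{2n}}\to2x_{p,j}+s_{p,j}\,\ex(t_p).
\end{equation}

For large $n$, these limits decide whether the selected indices form an
occurrence. By \eqref{macro}, entries of different blocks are correctly
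ordered, in position and in value, exactly when $t_1<\dots<t_\ell$. By
\eqref{micro}, the positions within block $p$ are correctly ordered exactly when
$x_{p,1}<\dots<x_{p,m_p}$. In that case, \eqref{micro} also shows that for $i<j$
the pair $(k_{p,i},k_{p,j})$ is an inversion exactly when
\[
 (s_{p,i},s_{p,j})=(+1,-1)\quad\text{and}\quad x_{p,j}-x_{p,i}<\ex(t_p).
\]
By \eqref{inv} and \eqref{poly}, these pairs $(i,j)$ are the inversions of
$\sigma^p$ if and only if \eqref{S} holds for $p$. This proves \eqref{claim}.

By \eqref{A}, $D(\rp)=O(\sqrt n)$, so by \eqref{box} the sets $S(\rp)$ lie in a
common bounded box. Dominated convergence in \eqref{vol} now gives
\[
 n^{-(m+\ell)/2}\,n_\sigma(\rp)\to a_\sigma\operatorname{vol}(S)=W_\sigma,
\]
where the last equality follows from \eqref{S} and \eqref{w} by integrating over
the $x_{p,j}$ first. The limit is positive by Lemma~\ref{L:pos}.

It remains to treat the moments. By Lemma~\ref{L:vol},
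\[
 n^{-(m+\ell)/2}\,n_\sigma(\rp)
 \le a_\sigma2^\ell\bigl(2mD(\rp)/\sqrt n\bigr)^{m-\ell}.
\]
If $\rp$ is regular, then $D(\rp)\le\max\gamma_n+2\sqrt n$ by \eqref{disp}, and
in any case $D(\rp)\le n$. Hence, for every $r>0$, \eqref{height} and
Lemma~\ref{L:reg} give
\[
 \E\Bigl(\frac{D(\rp)}{\sqrt n}\Bigr)^r
 \le\E\Bigl(\frac{\max\gamma_n}{\sqrt n}+2\Bigr)^r
   +n^{r/2}\P(\rp\text{ is not regular})=O(1).
\]
Each scaled count is thus bounded in $L^r$ for every $r<\infty$, and by
H\"older's inequality so is each finite product of scaled counts. These products
are therefore uniformly integrable. Consequently, all moments and mixed moments
of the limits $W_\sigma$ are finite, and those of the scaled counts converge to
them.
\end{proof}

\end{document}
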